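\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\area}{area}

\begin{document}

\title[Right kites of unit area]{Right kites of unit area with vertices in unbounded sets of positive planar measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Erd\H{o}s and Mauldin, Kova\v{c} and Predojevi\'{c} showed that a planar set of infinite Lebesgue measure always contains the vertices of a cyclic quadrilateral of area $1$. We give a short proof, which glues two right triangles along their hypotenuse and applies to every unbounded set of positive measure. We also simplify their counterexample for convex polygons with congruent sides.
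\end{abstract}

\maketitle


\section{Introduction}
It is an old remark of Erd\H{o}s \cite[p.~122]{Erd78} that a planar set of infinite Lebesgue measure cannot avoid triangles of area $1$: some three of its points must span one. In \cite[p.~323--324]{Erd83} he listed several problems, which he had considered with Mauldin, on replacing triangles with more special polygons. Today they are collected as Problem \#353 in \cite{EP}.

One of these problems asks for four points that lie on a circle and span a quadrilateral of area $1$. Kova\v{c} and Predojevi\'{c} \cite[Theorem 1]{KP24} proved that such points exist in every set of infinite measure. The main purpose of this note is to give a simpler proof of their theorem. The argument also needs a weaker hypothesis and produces a quadrilateral of a specific kind, namely a \emph{right kite}, which is the union of a right triangle and its reflection in the hypotenuse.

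\begin{theorem}\label{thm:cyclic}
Let $\mathcal{S}$ be a measurable planar set that is unbounded and has positive measure; for instance, let $\mathcal{S}$ have infinite measure. Then some four distinct points of $\mathcal{S}$ are the vertices of a cyclic quadrilateral of area $1$. This quadrilateral can be chosen to be a right kite.
\end{theorem}

A small disk and a line show that neither of the two assumptions can be dropped. By scaling, the area $1$ can be replaced with any positive number.

Another problem from the same list concerns convex polygons of area $1$ whose sides all have the same length. Here the answer is negative, as was shown in \cite[Theorem 2]{KP24} by a case analysis of polygons with vertices under a hyperbola. A different set reduces the verification to a few lines.

\begin{theorem}\label{thm:congruent}
Let $\mathcal{S}$ be the union of the open disks of diameter $1$ centered at the points $(2^k,0)$, $k=1,2,3,\ldots$. Then $\mathcal{S}$ has infinite measure, but a convex polygon with congruent sides and with vertices in $\mathcal{S}$ always lies in a single disk, so its area is at most $\pi/4<1$.
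\end{theorem}


\subsection{Earlier proofs}
The proof for cyclic quadrilaterals in \cite{KP24} uses the Steinhaus theorem to find a triangle of area $1$ with controlled angles and with one vertex at a density point of $\mathcal{S}$. It then splits that vertex in two by means of the implicit function theorem and estimates the differential of the resulting map.

The simplest previous proof known to us is due to Koizumi \cite[Theorem 2]{Koi25}, who found isosceles trapezoids of area $1$, and these are cyclic. He takes two distant density points of $\mathcal{S}$ and places the origin at one of them. A limiting argument shows that $\mathcal{S}\cap R\mathcal{S}$ is still dense near the other point when $R$ is large. He then locates a suitable isosceles triangle with its base vertices in this smaller set and cuts off its apex.

Our proof has a single stage. It uses no density points and no limiting argument, only one explicit map, its mirror image, and a comparison of areas. It does not recover the result on trapezoids, which is in fact false under the hypothesis of Theorem \ref{thm:cyclic}, as noted in \cite{Koi25}.

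Two ingredients are borrowed. The idea of moving points slightly around a distant origin comes from Koizumi's proof \cite[Theorem 1]{Koi25} that unbounded sets of positive measure contain isosceles and right triangles of area $1$. Indeed, our map $f_-$ below is the inverse of the map $g$ that he uses for right triangles. Enclosing a compact set in a slightly larger open set is the device from Stromberg's proof \cite{Str72} of the Steinhaus theorem. What we add is the observation that two right triangles can be made to share their hypotenuse, after which concyclicity follows from the theorem of Thales.


\subsection{Notation}
Planar Lebesgue measure is denoted by $\area$, and $|AB|$ is the distance between points $A$ and $B$. We need two textbook facts \cite[Theorems 2.40 and 2.47]{Fol99}. The first is \emph{regularity}: the area of a measurable set is the supremum of the areas of its compact subsets and the infimum of the areas of its open supersets. The second is the \emph{change of variables formula}: if $f$ is an injective $\textup{C}^1$ map with positive Jacobian $J$ on an open planar set, then $\area(f(\mathcal{K}))=\int_{\mathcal{K}}J$ for every compact subset $\mathcal{K}$ of that set.


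\section{Proof of Theorem \ref{thm:cyclic}}
By regularity, there are a compact set $\mathcal{K}\subseteq\mathcal{S}$ and an open set $\mathcal{U}\supseteq\mathcal{K}$ such that
\[ m:=\area(\mathcal{K})>0 \quad\text{and}\quad \area(\mathcal{U})<\frac{5}{4}m. \]
Since $\mathcal{K}$ is compact, we can fix $R\geq2$ so that $\mathcal{U}$ contains all points at distance at most $1/R$ from $\mathcal{K}$. Since $\mathcal{S}$ is unbounded, it has a point $O$ at distance at least $R$ from $\mathcal{K}$. Identify the plane with $\mathbb{C}$ so that $O=0$, and define
\[ f_{\pm}(z) := z \pm \frac{iz}{|z|^2} \quad\text{for } |z|>1. \]
Thus, $f_{\pm}$ moves $z$ by the distance $1/|z|$, perpendicularly to the radius through $z$. In particular, the triangle with vertices $0$, $z$, $f_{\pm}(z)$ has a right angle at $z$ and area $1/2$. It is positively oriented for $f_+$ and negatively oriented for $f_-$.

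\begin{lemma}\label{lm:common}
The sets $\mathcal{K}$, $f_+(\mathcal{K})$, and $f_-(\mathcal{K})$ have a common point.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:common}]
In polar coordinates, $f_{\pm}$ is the map
\[ (r,\theta)\mapsto\big(\rho,\ \theta\pm\arctan(r^{-2})\big), \quad\text{where } \rho^2=r^2+r^{-2}. \]
Since $\rho\,\textup{d}\rho=(1-r^{-4})\,r\,\textup{d}r$, the radius $\rho$ is strictly increasing in $r>1$, so $f_{\pm}$ is injective, and its Jacobian equals $1-r^{-4}$. On $\mathcal{K}$ we have $r\geq R\geq 2$, which gives
\[ f_{\pm}(\mathcal{K})\subseteq\mathcal{U} \quad\text{and}\quad \area(f_{\pm}(\mathcal{K}))\geq\frac{15}{16}m>\frac{3}{4}m. \]
Hence each of the two sets $\mathcal{U}\setminus f_{\pm}(\mathcal{K})$ has area less than $m/2$, and together they cannot cover $\mathcal{K}$.
\end{proof}

The lemma provides points $A,B,C\in\mathcal{K}$ with $f_+(A)=B=f_-(C)$. The right triangles $\triangle OAB$ and $\triangle OCB$ share the hypotenuse $\overline{OB}$ and have opposite orientations, so they lie on opposite sides of it; see Figure \ref{fig:kite}. By the theorem of Thales, $O,A,B,C$ are four distinct points of $\mathcal{S}$ lying, in this order, on the circle with diameter $\overline{OB}$. The area of the quadrilateral $OABC$ is $1/2+1/2=1$. Finally, $\rho$ determines $r$, so $|OA|=|OC|$ and $OABC$ is a right kite.\qed

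\begin{figure}[ht]
\begin{tikzpicture}[scale=0.7]
\coordinate (O) at (0,0);
\coordinate (A) at (5.598,-1.5);
\coordinate (B) at (6,0);
\coordinate (C) at (5.598,1.5);
\draw[dashed] (3,0) circle (3);
\draw[thick,fill=black!8] (O)--(A)--(B)--(C)--cycle;
\draw (O)--(B);
\draw (5.328,-1.428)--(5.400,-1.157)--(5.671,-1.230);
\draw (5.328,1.428)--(5.400,1.157)--(5.671,1.230);
\fill (O) circle (2.5pt) node[left] {$O$};
\fill (A) circle (2.5pt) node[below right] {$A$};
\fill (B) circle (2.5pt) node[right] {$B=f_+(A)=f_-(C)$};
\fill (C) circle (2.5pt) node[above right] {$C$};
\node at (4.2,0.5) {\small $1/2$};
\node at (4.2,-0.5) {\small $1/2$};
\end{tikzpicture}
\caption{}
\label{fig:kite}
\end{figure}


\section{Proof of Theorem \ref{thm:congruent}}
Let $\mathcal{D}_k$ be the disk centered at $(2^k,0)$. These disks are disjoint and each has area $\pi/4$, so $\area(\mathcal{S})=\infty$.

Take a convex polygon $\mathcal{P}$ with congruent sides and with vertices in $\mathcal{S}$, and let $k$ be the largest index for which $\mathcal{D}_k$ contains a vertex. Suppose that some other vertex lies in $\mathcal{E}:=\mathcal{D}_1\cup\cdots\cup\mathcal{D}_{k-1}$, so that $k\geq2$, and put $d:=2^{k-1}-1$. The set $\mathcal{E}$ has diameter $d$, the disk $\mathcal{D}_k$ has diameter $1\leq d$, and the two sets lie on opposite sides of the closed vertical strip
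\[ 2^{k-1}+\frac{1}{2} \leq x \leq 2^k-\frac{1}{2}, \]
whose width is $d$. Therefore, a side of $\mathcal{P}$ is longer than $d$ if and only if it crosses the strip. At least one side does cross it, and the sides are congruent, so all of them do. The midline of the strip then meets the boundary of $\mathcal{P}$ in at least three points, although it passes through no vertex. This is impossible for a convex polygon. Hence all vertices lie in $\mathcal{D}_k$, and so does $\mathcal{P}$.\qed


\end{document}
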